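# Any spectrum from one fluid: the quantum bounce without negative pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wheeler–de Witt bounce of a perfect fluid with constant equation of state predicts a blue scalar spectrum, which is excluded. We show that a single barotropic fluid with positive pressure and $0<c_s^2\le 1/3$ is nevertheless enough. If the fluid is cold at low density and radiation-like at the bounce, its spectra reduce to a one-dimensional scattering problem. A polytropic gas of index $\gamma$ gives a red power law, $n_S-1=-15(\gamma-1)/(4-3\gamma)$, with flat and very small tensors. More generally, every continuous positive spectrum on a finite band is reproduced to any accuracy, with an arbitrarily small tensor-to-scalar ratio and a bounce far from the Planck scale. The bispectrum at the end of the classical contraction is of order unity, however small the initial sound speed.

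## Introduction

Inflation explains the nearly scale-invariant primordial spectrum, but it is not the only mechanism that does. Vacuum fluctuations in a contracting, dust-dominated universe acquire the same spectrum [1]. A comparison between the two is useful only if the contracting scenario is worked out well enough to meet the data.

The most economical version, proposed in Ref. [2] and reviewed by Peter [3], contains only gravity and a perfect fluid with $p=w\rho$. A Bohmian trajectory of the Wheeler–de Witt equation replaces the singularity by a bounce, and the spectral indices are
$$n_S-1=n_T=\frac{12w}{1+3w}.$$
Since $c_s^2=w$ must be positive, the spectrum is blue. This was offered in Ref. [3] as a way to tell the model from inflation, and the test has gone against it: $n_S=0.9649\pm0.0042$, with a running of $-0.0045\pm0.0067$ [4].

We show that the failure comes from taking $w$ constant. We keep one fluid, positive pressure, vacuum initial conditions and the same quantum bounce. Section 3 derives the spectra for a large class of equations of state. Section 4 obtains a red power law and then proves that the attainable scalar spectra are dense among all positive ones. Section 5 addresses non-Gaussianity, which Ref. [3] left open.

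## 1. Failures of the fluid bounce and known remedies

Most remedies for the tilt use negative pressure. It may come from a scalar field [5], from a cosmological constant [6], whose running is however too large [7], or from interacting dark energy [7]. The latest fluid model, by Vitenti, Pinto-Neto, Peter and Demétrio [8], uses two independent fluids, dust and radiation. Its spectrum decreases in the crossover between a flat branch and a branch with $n_S=3$, and its red index is that of a power-law fit to this curved spectrum.

A second difficulty is the no-go result of Refs. [9]. For a matter contraction with constant sound speed, the tensor-to-scalar ratio is $r=24c_s$ while $f_{\rm NL}\propto c_s^{-2}$, so they cannot both be small. A known way out uses Horndeski interactions [10].

We shall let the sound speed vary, an idea with a long history. Armendáriz-Picón and Lim used polytropes in an expanding universe [11]. Khoury and Piazza found the tilt for general power laws $c_s(a)$, including in contraction [12], and we use their variables. Magueijo and Noller studied hydrodynamical versions, allowing superluminal sound [13]. The link between primordial spectra and inverse scattering was made for inflation in Ref. [14]. What we add is a causal, positive-pressure realization carried through the bounce, the determination of all the spectra it can produce, and its second-order behaviour.

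## 2. Modelling the fluid and its bounce

We set $\hbar=c=8\pi G=1$ and take flat spatial sections. A prime denotes $d/d\eta$, with $\eta$ the conformal time. The particle density is $n=a^{-3}$, and the equation of state is
$$\rho(n)=3H_*^2\left[n+\varepsilon^2e(n)+a_e\,n^{4/3}\right],\qquad n\,e_{nn}=C^2,\qquad e(0)=e_n(0)=0. \tag{1}$$
The three terms are rest mass, internal energy and radiation tightly coupled to the gas. They form a single fluid with a single velocity.

We regard $C$ as a function of $a$. We call it *admissible* if it is smooth and positive and if, for some $0<s<1/4$, the function $a^sC$ is bounded on $a>0$ and is constant for large $a$. The pressure is $p=n\rho_n-\rho$, and
$$c_s^2=\frac{dp}{d\rho}=\frac{\varepsilon^2C^2+4a_e/(9a)}{1+\varepsilon^2e_n+4a_e/(3a)}. \tag{2}$$

Let $a_B$ be the scale factor at the bounce. We study the *cold limit*, in which $C$ is fixed, $\varepsilon$ and $a_e$ tend to zero, and
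$$\frac{a_B}{a_e}\to0,\qquad \frac{a_e\ln(1/a_e)}{\varepsilon^2}\to0,\qquad \varepsilon\,a_B^{-s}\to0. \tag{3}$$
An example is $a_e=\varepsilon^3$, $a_B=\varepsilon^4$. The last condition makes $\varepsilon^2C^2$, $\varepsilon^2e_n$ and $\varepsilon^2e/n$ tend to zero uniformly on $a\ge a_B$. Hence $0<c_s^2\le1/3$ throughout the evolution. Since $p=\int_0^\rho c_s^2\,d\rho$, we also have $0<w\equiv p/\rho\le1/3$.

For a fluid with constant $w$, the Bohmian trajectory of Refs. [2,3] solves
$$3H^2=\rho-\rho(a_B)\,(a_B/a)^6. \tag{4}$$
As in Ref. [8], we adopt this equation for a fluid that is radiation-dominated wherever the last term matters. Near the bounce it gives the $w=1/3$ trajectory $a=a_B(1+\eta^2/\eta_B^2)^{1/2}$, whose curvature radius is
$$L_0\equiv a_B\eta_B=\frac{a_B^2}{H_*\sqrt{a_e}}.$$
With $\tau=H_*\eta/2$, Eq. (4) reads
$$\left(\frac{da}{d\tau}\right)^2=4D,\qquad D=F(a)-F(a_B)\frac{a_B^2}{a^2},\qquad F=a+\varepsilon^2a^4e+a_e .$$
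The function $F\propto\rho a^4$ is nondecreasing because $w\le1/3$. Therefore
$$D\ge(a+a_e)\left(1-a_B^2/a^2\right). \tag{5}$$

The comoving curvature perturbation obeys
$$(z^2\zeta')'+c_s^2k^2z^2\zeta=0,\qquad z^2=\frac{3(1+w)a^2}{c_s^2}. \tag{6}$$
In the classical regime this is the exact linear equation of general relativity. For constant $w$ it is the equation used on the quantum trajectory in Refs. [2,3], with potential $a''/a$. Each tensor polarization obeys Eq. (6) with $c_s=1$ and $z^2=a^2/4$.

Equations (4) and (6) define the framework. We do not derive them from a complete quantization of Eq. (1), and other quantizations exist [15]. Sections 3 and 4 need no further assumption beyond vacuum initial conditions.

## 3. Spectra of perturbations

Let $\kappa=2\varepsilon k/H_*$ lie in a fixed band $0<\kappa_1\le\kappa\le\kappa_2$. All limits below are uniform on this band. Define
$$dy=\frac{c_s}{\varepsilon}\,d\tau,\qquad q^2=\frac{\varepsilon(1+w)a^2}{c_s},\qquad dx=\frac{dy}{q^2},\qquad dm=q^2dy .$$
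With $\varpi=q^2\zeta_y$, Eq. (6) becomes
$$d\zeta=\varpi\,dx,\qquad d\varpi=-\kappa^2\zeta\,dm. \tag{7}$$
Equivalently, $v=q\zeta$ satisfies $v_{yy}+(\kappa^2-V)v=0$ with $V=q_{yy}/q$. For a nonzero real solution, set $E=(\kappa^2v^2+v_y^2)/2\kappa$. Then $E_y=Vvv_y/\kappa$, so
$$\left|\frac{d\ln E}{dy}\right|\le\frac{|V|}{\kappa}. \tag{8}$$

### Far from the bounce

Consider the region where $a^sC$ is constant. There $c_s^2/(\varepsilon C)^2$, $1+w$ and $D/a$ are ratios of finite sums of the form $1+\sum_i\delta_ia^{-p_i}$, with $p_i>0$ and $\delta_i\to0$ in the limit (3). These three functions therefore tend uniformly to one, and their derivatives with respect to $N=\ln a$ tend uniformly to zero.

It follows that $g\equiv dN/dy=O(a^{s-1/2})$, and that the bracket in
$$V=g^2\left[(\ln q)_N^2+(\ln q)_{NN}+(\ln q)_N(\ln g)_N\right]$$
is bounded. Since $dy=dN/g$, we obtain for large $a_2$
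$$\int_{a\ge a_2}|V|\,dy\le K\,a_2^{\,s-1/2}, \tag{9}$$
with $K$ independent of the small parameters.

Thus $V$ is integrable and the vacuum is well defined. Its mode function $f$ is fixed by $\sqrt{c_s}\,zf\to e^{-i\kappa y}/\sqrt{2k}$ in the far past, that is,
$$qf\to\frac{\varepsilon\,e^{-i\kappa y}}{\sqrt{3H_*\kappa}}.$$

Let $u$ be the real solution with $u=1$ and $\varpi=0$ at the bounce. It is even in time. By Eqs. (8) and (9), its $E$ has a positive limit $\mathcal N(\kappa)$ as $|\eta|\to\infty$. The Wronskian $\Pi=z^2(uf'-u'f)$ is constant, and evaluating it in the far past gives
$$|\Pi|^2=\frac{3H_*}{2\varepsilon^2}\,\mathcal N(\kappa). \tag{10}$$

### Near the bounce

Measure $m$ from the bounce along the expanding branch, and put $\ell=\int m\,dx$. From Eq. (5) and $1+w\le4/3$,
$$dm\le\frac23\,\frac{a^2}{\sqrt{a+a_e}}\,\frac{a\,da}{\sqrt{a^2-a_B^2}} .$$
The factor $a^2/\sqrt{a+a_e}$ is increasing, so
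$$m\le\frac23\,\frac{a^2\sqrt{a^2-a_B^2}}{\sqrt{a+a_e}}\le\frac23\,a^{5/2}. \tag{11}$$
Using Eq. (5) again gives $d\ell\le(c_s^2/3\varepsilon^2)\,a\,da/(a+a_e)$. With Eq. (2), this integrates to
$$\ell(a)\le\frac13\int_0^aC^2da+\frac{4a_e}{27\varepsilon^2}\ln\left(1+\frac{a}{a_e}\right). \tag{12}$$
The last term vanishes in the limit (3).

Iterating Eq. (7) gives
$$u=\sum_{j\ge0}(-\kappa^2)^ju_j,\qquad u_0=1,\qquad u_{j+1}=\int dx\int u_j\,dm .$$
Each $u_j$ is nondecreasing, so by induction $0\le u_j\le\ell^j/j!$. In particular,
$$|u-1|\le e^{\kappa^2\ell}-1. \tag{13}$$

### The limiting problem

On compact subsets of $a>0$, the densities $dx/da$ and $dm/da$ converge uniformly to those of
$$dx=\frac{C^2}{\tau^4}\,d\tau,\qquad dm=\tau^4d\tau,\qquad a=\tau^2 . \tag{14}$$
This problem has $dy=C\,d\tau$ and $q^2=\tau^4/C$. Its regular solution starts from $u=1$, $\varpi=0$ at $\tau=0$. We write $\mathcal N_0$ for its limit of $E$.

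By Eqs. (11) and (12), the range $a\le a_1$ contributes to each iterated integral an amount that vanishes with $a_1$, uniformly in the limit. By induction each $u_j$ therefore converges to its counterpart for Eq. (14). The series is dominated by the bound $\ell^j/j!$, so $u$ and $\varpi$ converge at every fixed $a$.

Hence $E$ converges at any fixed $a_2$. By Eqs. (8) and (9), which also hold for the limiting problem,
$$\limsup\left|\ln(\mathcal N/\mathcal N_0)\right|\le 2Ka_2^{\,s-1/2}/\kappa_1 .$$
Letting $a_2\to\infty$ proves that $\mathcal N\to\mathcal N_0$.

### Crossing the bounce

Fix $a_1$ so small that $\kappa_2^2\ell(a_1)\le1/4$. Then Eq. (13) gives $u\ge1/2$ for $a\le a_1$. Let $\eta_1<0$ be the time at which $a=a_1$. Let $\eta_+>0$ be any time with $a(\eta_+)\le a_e$ and $a(\eta_+)/a_B\to\infty$. Integrating $(f/u)'=\Pi/(z^2u^2)$ gives the exact relation
$$\frac{f}{u}(\eta_+)=\frac fu(\eta_1)+\Pi\int_{\eta_1}^{\eta_+}\frac{d\eta}{z^2u^2}. \tag{15}$$

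Put $a=a_B\xi$. By Eq. (5), on each branch
$$\frac{d\eta}{z^2}=\frac{c_s^2\,da}{3(1+w)H_*a^2\sqrt D}\le\frac{1}{9H_*a_B\sqrt{a_e}}\,\frac{d\xi}{\xi\sqrt{\xi^2-1}} .$$
At fixed $\xi$ we have $c_s^2\to1/3$, $w\to1/3$, $D/a_e\to1-\xi^{-2}$ and $u\to1$. By dominated convergence, the integral in Eq. (15) is asymptotic to
$$I=\frac{\pi}{12H_*a_B\sqrt{a_e}},$$
independently of $k$ and $\eta_+$.

Equations (8) and (9), applied to the real and imaginary parts of $f$, together with the regularity of Eq. (7) on $[a_1,a_2]$, give $f(\eta_1)=O(\varepsilon/\sqrt{H_*})$. By Eq. (10), the first term on the right of Eq. (15) is then smaller than the second by a factor $O(\varepsilon^2a_B\sqrt{a_e})$. Also $u(\eta_+)\to1$. Thus $f(\eta_+)\sim I\,\Pi$, and $\mathcal P_\zeta=k^3|f|^2/2\pi^2$ satisfies
$$\boxed{\ \mathcal P_\zeta\sim\frac{3}{1024}\left(\frac{a_B}{a_e}\right)^2\frac{G(\kappa)}{\varepsilon^5L_0^2},\qquad G\equiv\frac29\,\kappa^3\mathcal N_0(\kappa).\ } \tag{16}$$
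Here $\sim$ means that the ratio of the two sides tends to one uniformly on the band. For $C=1$ one finds $G=1$, as the case $s=0$ of Eq. (18) below shows.

### Tensors

In the variables $\tilde a=a/\varepsilon^2$ and $\tilde\tau=\tau/\varepsilon$, the tensor equation is Eq. (7) with $dx=d\tilde\tau/\tilde a^2$ and $dm=\tilde a^2d\tilde\tau$. Since $a_e/\varepsilon^2\to0$, the preceding argument applies with two simpler bounds. Near the bounce $\ell=O(\tilde a)$. For $\tilde a\ge1$, $V=\tilde a_{\tilde\tau\tilde\tau}/\tilde a=O(1/\tilde a)$.

The limiting problem is Eq. (14) with $C=1$, so $\mathcal N_0=9/2\kappa^3$. Equation (10) becomes $|\Pi|^2=H_*\varepsilon^3\mathcal N/8$, and the bounce integral is $\int4\,d\eta/a^2\sim48I$. The first term in Eq. (15) is now of relative order $a_B\sqrt{a_e}/\varepsilon^3\to0$. Summing over the two polarizations,
$$\mathcal P_h\sim\frac98\left(\frac{a_B}{a_e}\right)^2\frac1{L_0^2},\qquad r\sim\frac{384\,\varepsilon^5}{G(\kappa)}. \tag{17}$$
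The tensor spectrum is flat for every admissible $C$. The ratio $r$ scales as the fifth power of the initial sound speed, rather than the first.

## 4. The attainable spectra

### A red power law

Take $C=a^{-s}$ and put $\gamma=1+2s/3$. Then Eq. (1) describes a polytropic gas coupled to radiation:
$$\rho=3H_*^2\left[n+\frac{\varepsilon^2n^\gamma}{\gamma(\gamma-1)}+a_en^{4/3}\right].$$
In Eq. (14) we have $y=\tau^{1-2s}/(1-2s)$ and
$$q^2=\left[(1-2s)y\right]^{2\nu+1},\qquad \nu=\frac{3+4s}{2(1-2s)} .$$
The regular solution is $u=\Gamma(\nu+1)(2/\kappa y)^\nu J_\nu(\kappa y)$. The large-argument form of $J_\nu$ gives
$$G=\frac{16}{9\pi}(1-2s)^{2\nu+1}\,\Gamma(\nu+1)^2\left(\frac\kappa2\right)^{3-2\nu}. \tag{18}$$
The limiting spectrum is an exact power law, with no running:
$$\boxed{\ n_S-1=-\frac{15(\gamma-1)}{4-3\gamma}<0,\qquad n_T=0,\qquad 1<\gamma<\tfrac76 .\ } \tag{19}$$
The exponent agrees with the general formula of Ref. [12] for a dust background. Its sign has a simple origin. The power of a mode varies as $c_s^{-5}$ at freeze-out, and longer modes freeze earlier, when the sound speed is lower.

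The value $n_S=0.965$ requires $\gamma=1.0023$, for which $G(1)\simeq1$. As an illustration, take $\varepsilon=a_B/a_e=10^{-3}$ and $a_e=10^{-15}$. Then $\varepsilon^2e_n<10^{-3}$ at all times, and $a_e\ln(1/a_e)/\varepsilon^2<10^{-7}$. Normalizing Eq. (16) to $\mathcal P_\zeta=2.1\times10^{-9}$ gives $L_0\simeq4\times10^7$ reduced Planck lengths and $r\simeq4\times10^{-13}$. At fixed $a_B/a_e$ these two numbers do not depend on $a_e$, which can be lowered to adjust the physical scale of the band.

### Arbitrary spectra

Let $G_*$ be any continuous positive function on the band. We construct an admissible $C$ for which $G/G_*$ is uniformly as close to one as desired. The first two steps use the layered-medium recursion of seismology and of orthogonal polynomials on the circle [16].

*Layers.* Choose $\Delta<\pi/(2\kappa_2)$. Let $q=q_j$ on $j\Delta<y<(j+1)\Delta$ for $0\le j<J$, and $q=q_J$ beyond. Put
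$$\psi=qu-\frac{i\varpi}{\kappa q}.$$
Within a layer, $\psi_y=i\kappa\psi$. At $y=j\Delta$, continuity of $u$ and $\varpi$ gives
$$\psi\to\frac{\psi+\alpha_j\bar\psi}{\sqrt{1-\alpha_j^2}},\qquad \alpha_j=\frac{q_j^2-q_{j-1}^2}{q_j^2+q_{j-1}^2}.$$
Any real values $|\alpha_j|<1$ can be arranged. With $Z=e^{-2i\kappa\Delta}$, it follows that after the last interface
$$\psi=\frac{q_0\,e^{i\kappa y}A_J(Z)}{\prod_j\sqrt{1-\alpha_j^2}},\qquad A_j(Z)=A_{j-1}(Z)+\alpha_jZ^jA_{j-1}(1/Z),\qquad A_0=1. \tag{20}$$
There $E=\kappa|\psi|^2/2$ is constant, so $G=\kappa^4|\psi|^2/9$.

*Inversion.* The function $\cos2\kappa\Delta$ is injective on the band. By Weierstrass's theorem, $9G_*/\kappa^4$ is therefore a uniform limit of cosine polynomials in $2\kappa\Delta$ that are positive on the whole circle. By the Fejér–Riesz theorem, such a polynomial of degree $J$ is a positive constant times $|A_J(Z)|^2$. Here $A_J$ is a real polynomial of degree at most $J$, with $A_J(0)=1$ and no zero in $|Z|\le1$.

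Let $\alpha_J$ be the coefficient of $Z^J$ in $A_J$. All the roots lie outside the unit disc, so $|\alpha_J|<1$. Define
$$A_{J-1}(Z)=\frac{A_J(Z)-\alpha_JZ^JA_J(1/Z)}{1-\alpha_J^2}.$$
This polynomial has degree at most $J-1$, equals one at the origin, and satisfies the recursion in Eq. (20). It has no zero in $|Z|\le1$ by Rouché's theorem, since $|Z^JA_J(1/Z)|=|A_J(Z)|$ on the circle. Repeating the step determines every $\alpha_j$, and $q_0$ fixes the overall constant. Layered profiles thus approximate $G_*$ arbitrarily well.

*Smoothing.* Round off the jumps of $q$ over short intervals. This changes $q^2$ and $q^{-2}$ by an arbitrarily small amount in $L^1$. By Gronwall's inequality applied to Eq. (7), $G$ changes arbitrarily little. Now define
$$\tau^5=5\int_0^yq^2dy,\qquad C=\frac{\tau^4}{q^2}.$$
This turns the smoothed problem exactly into Eq. (14). The function $C$ is smooth and positive. It equals $\tau^4/q_0^2$ for small $\tau$ and $\tau^4/q_J^2$ for large $\tau$.

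*The tail.* Fix $0<s<1/4$ and a smooth positive function $\varphi(t)$ equal to $t^4$ for $t\le1$ and to $t^{-2s}$ for $t\ge2$. For large $\Lambda$, replace $C$ on $\tau\ge\Lambda$ by $\Lambda^4\varphi(\tau/\Lambda)/q_J^2$. The result is admissible.

In the modified region, $q$ depends only on $\tau/\Lambda$, and $dy$ scales as $\Lambda^5$. Hence $\int|V|\,dy$ over this region is a finite constant times $\Lambda^{-5}$. By Eq. (8), $G$ changes by a factor $1+O(\Lambda^{-5})$. This completes the construction.

Finally, take $a_e=\varepsilon^3$, $a_B=\varepsilon^4$, and choose $H_*$ so that $L_0^2=3/(1024\,\varepsilon^3)$. Equations (16) and (17) give $\mathcal P_\zeta\to G$, $r\to0$ and $L_0\to\infty$. We have proved the following.

> **Result.** Let $\mathcal P_*$ be continuous and positive on a band $0<\kappa_1\le\kappa\le\kappa_2$, and let $\delta>0$. There is a single barotropic fluid with a smooth equation of state, satisfying $p>0$ and $0<c_s^2\le1/3$ at all times, whose bounce (4) and vacuum perturbations (6) give $|\mathcal P_\zeta/\mathcal P_*-1|<\delta$ and $r<\delta$ on the band, with $L_0>1/\delta$ in Planck units.

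The ratio $\kappa_2/\kappa_1$ is arbitrary. Positivity of the pressure and causality thus impose no restriction on the tilt, the running or the features of the spectrum over any finite range of scales.

## 5. Non-Gaussianity of the contraction

Since $\varepsilon$ is small, one might expect $f_{\rm NL}\sim\varepsilon^{-2}$. As in the k-essence calculation of Refs. [9], we evaluate the bispectrum at the end of the classical contraction, which here means $a_B\ll a\ll a_e$. This section is a tree-level calculation at leading order in the gradient expansion [17]. Its neglected terms are estimated by power counting, not bounded as in Section 3.

Use comoving slices and coordinates attached to the fluid. The spatial metric is $R^2(e^{2\beta})_{ij}$, with $\beta$ traceless and $n=R^{-3}$. Euler's equation makes the lapse proportional to $1/\rho_n$, so in the radiation stage it can be taken equal to $R$.

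Without gradients, Einstein's equations at each point are those of a Bianchi I universe:
$$R'^2=b^2+\frac{{\rm tr}\,\Sigma^2}{6R^2},\qquad \beta'=\frac{\Sigma}{R^2}.$$
Here $b=H_*\sqrt{a_e}$, and $\Sigma(\mathbf x)$ is traceless and constant in time. Measure $\eta$ from the classical singularity, so that $a=b|\eta|$. Then
$$R^2=b^2\left(|\eta|+T(\mathbf x)\right)^2-\frac{{\rm tr}\,\Sigma^2}{6b^2}.$$
Put $t=T/|\eta|$ and $\sigma=\Sigma/(b^2|\eta|)$. To second order, the spatial metric is $a^2e^{2S}$ with $S=S_1+S_2$ and
$$S_1=t\,\mathbb 1+\sigma,\qquad S_2=-\left(\frac{t^2}2+\frac{{\rm tr}\,\sigma^2}{12}\right)\mathbb 1-t\,\sigma. \tag{21}$$

The constants $T$ and $\Sigma$ are inherited from the epoch $a\gtrsim a_e$. In these variables the Einstein–Euler equations are regular as $c_s\to0$. Nonlinear corrections are therefore controlled by the density contrast, with no inverse power of $\varepsilon$. By Eq. (6), the contrast after freeze-out is
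$$\frac{\delta\rho}{\rho+p}=-\frac{a\zeta'}{c_s^2a'}\simeq\frac{\Pi}{3(1+w)H_*a\sqrt{a+a_e}} .$$
It grows monotonically, and at $a_e$ it was smaller than at the time considered by a factor of order $a/a_e$. The nonlinear parts of $T$ and $\Sigma$, and the integration constant omitted from $\beta$, are negligible to this relative order. We may thus take $T$ and $\Sigma$ Gaussian. We also drop the linear tensor modes, since $r\ll1$.

The linear momentum constraint is $\partial_j\sigma_{ij}=4\partial_it$. In Fourier space it gives $\sigma_{ij}=(6\hat k_i\hat k_j-2\delta_{ij})\,t$.

To extract $\zeta$, write the metric as $a^2e^{2\zeta(\mathbf X)}(\delta_{ij}+h_{ij})\,dX^idX^j$. Here $h$ is transverse and traceless, and $\mathbf X=\mathbf x+\nabla\chi$ at first order. Matching at first order gives
$$\zeta_1=-t,\qquad \chi=6\zeta_1/k^2 .$$
At second order, contract the matching condition with $\perp_{ij}=\delta_{ij}-\hat k_i\hat k_j$. This removes $h$ and the second-order displacement, and leaves
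$$\zeta_2=-\nabla\chi\cdot\nabla\zeta_1+\perp_{ij}\left(\tfrac14\,\partial_i\partial_l\chi\,\partial_j\partial_l\chi+\tfrac12S_{2,ij}\right). \tag{22}$$

Consider two modes with $\mathbf k=\mathbf k_1+\mathbf k_2$. Set $\mu=\hat{\mathbf k}_1\cdot\hat{\mathbf k}_2$ and $Y=(1-\mu^2)k_1k_2/k^2$, so that $\hat{\mathbf k}_1\cdot\perp\cdot\,\hat{\mathbf k}_2=-Y$. The symmetrized coefficients of $\zeta_1(\mathbf k_1)\zeta_1(\mathbf k_2)$ in Eq. (22) are:

- $3\mu(k_1/k_2+k_2/k_1)$ from the first term;
- $-9\mu Y$ from the term quadratic in $\chi$;
- $\tfrac12-3\mu^2$ from the trace part of $S_2$;
- $\tfrac12+\tfrac32\mu^2+3\mu Y$ from $-t\sigma$.

Their sum is
$$\mathcal K=3\mu\left(\frac{k_1}{k_2}+\frac{k_2}{k_1}\right)-6\mu Y+1-\frac32\mu^2. \tag{23}$$
With $P=2\pi^2\mathcal P_\zeta/k^3$, the bispectrum is $B=2\mathcal K\,P(k_1)P(k_2)+2$ permutations. It contains no free parameter beyond the spectrum.

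Define $f_{\rm NL}$ by $B=\frac65f_{\rm NL}\,[P(k_1)P(k_2)+2\text{ permutations}]$. For $n_S\simeq1$,
$$f_{\rm NL}^{\rm equilateral}=-\frac5{24},\qquad f_{\rm NL}^{\rm squeezed}=5\mu^2-\frac56, \tag{24}$$
where $\mu$ is now the cosine between the long and the short mode.

The squeezed value has angular average $5/6$, which can be checked separately. A long mode multiplies $|\eta|$ by $1+t$. The short-scale power, proportional to $\eta^{-2}$, then changes by the fraction $-2t=2\zeta_1$, and this gives $f_{\rm NL}=5/6$.

At this stage the ratio of the tensor and scalar integrals $\int d\eta/z^2$ is already 48, so $r$ has the value (17). An irrotational barotropic fluid is a purely kinetic k-essence field. The conflict between small $r$ and small $f_{\rm NL}$ in Refs. [9] therefore disappears, within Einstein gravity, once the sound speed rises before the contraction ends.

## Conclusions

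The quantum bounce of Refs. [2,3] needs no scalar potential, negative pressure or second independent fluid to give the observed spectrum. One polytropic fluid that turns into radiation yields a red power law, flat tensors with $r\propto c_s^5$, and a bounce far from the Planck scale. Other fluids of the same class approximate every positive spectrum on a finite band. The scalar spectrum alone therefore cannot separate this class from inflation. A detection of primordial tensors would exclude the cold regime studied here.

Several questions remain. Equation (23) holds before the quantum phase, which amplifies $\zeta$ further. The final bispectrum requires a third-order Wheeler–de Witt Hamiltonian, and we have not computed it. The value of $r$ is that of linear theory and omits tensors induced at second order. As in Ref. [8], the contraction contains no cosmological constant. The fluid must also convert into the standard plasma after the bounce, while the modes are still frozen, and we have not modelled this. Finally, the model shares with the original one its sensitivity to initial anisotropy and its dependence on the choice of Bohmian trajectory.
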